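\documentclass[12pt]{article}
\usepackage{amsthm,amsfonts,amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\DeclareMathOperator{\sdim}{sdim}
\DeclareMathOperator{\sch}{sch}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Van}{Van}
\newcommand{\Ber}{\mathrm{Ber}}
\newcommand{\sgn}{\mathrm{sgn}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fk}{\mathfrak{k}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fb}{\mathfrak{b}}
\begin{document}
\title{Molien--Weyl Formulas for the Classical and Exceptional Supergroups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle
\begin{abstract}
Berele proved Budzik's conjecture that the invariants of $GL(k|\ell)$ are
counted by the sum of the contour integrals attached to the supergroups
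$GL(k-i|\ell-i)$. We prove corresponding formulas for the orthosymplectic,
periplectic and queer supergroups, in every rank and for every tensor module,
for their semi-invariants, and for the adjoint invariants of $D(2|1;\alpha)$,
$G(3)$ and $F(4)$. The direct analogue of Budzik's formula is true for $P(n)$
and false for $OSp(k|2n)$ and $Q(n)$. In these two cases the integrals must be
weighted, and the weights come from the substitutions $z=w-w^2/4$ and
$z=\sin w$.
\end{abstract}

\section{Budzik's Formula and its Analogues}
The Molien--Weyl formula counts the invariants of a reductive group by
integrating a character over a torus. For a supergroup the modules need not be
completely reducible, and the Weyl density has poles on the torus. Berele showed
in~\cite{B1} that an integral still finds the typical multiplicities among the
invariants of several supermatrices. Budzik conjectured in~\cite{Bu}, and Berele
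proved in~\cite{B3}, that once the torus is moved off the poles the integral is
exactly the number of invariants of $GL(k|\ell)$ less the number for
$GL(k-1|\ell-1)$. For the use of this formula in physics see~\cite{Bu,BG}.

The invariant theory of the other classical supergroups is developed in
\cite{S2,DLZ,LZ,B2}, but we know of no exact integral formula for it. Our
purpose is to supply one.

We work over $\C$. Fix an integer $\delta$, and let $G_n$, $n\ge0$, be one of
the four series
$$GL(n+\delta|n),\qquad OSp(2n+\delta|2n),\qquad P(n),\qquad Q(n).$$
In the last two we take $\delta=0$. Let $V$ be the defining module, $k$ its
even dimension, and $\fg$ the adjoint module. Our $P(n)$ is the stabilizer of a
non-degenerate odd element of $S^2V$. By a \emph{tensor module} $M$ we mean a
module built from $\C$, $V$, $V^*$ and $\fg$ by finitely many direct sums,
tensor products, Schur functors $S_\lambda$ and parity changes $\Pi$. The same
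recipe gives a module $M_n$ for every group in the series. In the first three
series we put
$$m_n(M)=\sdim M_n^{G_n},\qquad \chi_M=\sch M_n,$$
the superdimension and the supercharacter. For $Q(n)$ we let $m_n(M)$ be the
total dimension of $M_n^{G_n}$, and $\chi_M$ the ordinary character. We will see
in Section~\ref{sec:comp} that the use of superdimensions loses nothing.

All torus integrals are taken with respect to the product of the forms
$dx/2\pi ix$, one for each variable, and $\epsilon>0$ is small. For $GL(k|n)$,
with $\chi_V=\sum x_i-\sum y_j$, let
$$I_n(M)=\frac1{k!\,n!}\oint_{|y_j|=1}\oint_{|x_i|=1+\epsilon}\chi_M\,
\frac{\prod_{i\ne j}(1-x_ix_j^{-1})\prod_{i\ne j}(1-y_iy_j^{-1})}
{\prod_{i,j}(1-x_iy_j^{-1})(1-x_i^{-1}y_j)}.$$
This is the integral of~\cite{B3} with $y_j$ replaced by $-y_j$. For
$OSp(k|2n)$, with $\chi_V=\mathrm{tr}(g)-\sum(y_j+y_j^{-1})$, let
$$I_n(M)=\frac1{2^nn!}\oint_{|y_j|=1+\epsilon}\int_{O(k)}\chi_M\,
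\frac{\prod_{\alpha}(1-y^\alpha)}{\prod_j\det(1-y_jg)\det(1-y_j^{-1}g)}\,dg,$$
where $\alpha$ runs over all roots of $Sp(2n)$ and $dg$ is the Haar probability
measure on the compact orthogonal group. For $P(n)$, with
$\chi_V=\sum(x_i-x_i^{-1})$, let
$$I_n(M)=\frac1{n!}\oint_{|x_i|=1+\epsilon}\chi_M\,
\frac{\prod_{i\ne j}(1-x_ix_j^{-1})}
{\prod_{i\le j}(1-x_ix_j)\prod_{i<j}(1-x_i^{-1}x_j^{-1})}.$$
For $Q(n)$, with $\chi_V=2\sum x_i$, let
$$I_n(M)=\frac1{2^nn!}\oint_{|x_1|>\cdots>|x_n|}\chi_M\,
\prod_{i\ne j}\frac{1-x_ix_j^{-1}}{1+x_ix_j^{-1}}.$$
When $n$ or $k$ is negative we set $m_n=I_n=0$.

\begin{thm}\label{thm:main}
For every tensor module $M$, as formal power series in $w$,
\begin{equation}\label{eq:main}
\sum_{n\ge0}I_n(M)w^n=\kappa\sum_{n\ge0}\bigl(m_n(M)-m_{n-1}(M)\bigr)z^n,
\end{equation}
where $z$ and $\kappa$ are given in the table below. Equivalently,
\begin{equation}\label{eq:inv}
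m_n(M)=\sum_{j=0}^n c_{nj}I_j(M),
\end{equation}
with the $c_{nj}$ of the last column.
$$\renewcommand{\arraystretch}{1.5}
\begin{array}{c|c|c|c}
 &z&\kappa&\sum_n c_{nj}z^n\\ \hline
GL,\ P&w&1&z^j/(1-z)\\
OSp&w-w^2/4&1&(2-2\sqrt{1-z})^j/(1-z)\\
Q&\sin w&\cos\frac w2+\sin\frac w2&(\arcsin z)^j/\bigl((1-z)\sqrt{1+z}\bigr)
\end{array}$$
For those $j$ for which $G_j$ exists, no other constants $c_{nj}$ make
(\ref{eq:inv}) true for all~$M$.
\end{thm}

Berele's theorem is the case of $GL$ and $M=S_\lambda(V\otimes V^*)$, and the
rest of the general linear case follows in the same way from his orthogonality
lemma. The new content lies in the other three series. For example,
\begin{align*}
OSp:&\quad m_2=I_0+\tfrac54I_1+I_2,&&m_3=I_0+\tfrac{11}8I_1+\tfrac32I_2+I_3,\\
Q:&\quad m_1=\tfrac12I_0+I_1,&&m_2=\tfrac78I_0+\tfrac12I_1+I_2.
\end{align*}
For $OSp(5|4)$ the module $V^{\otimes4}$ has three invariants, while
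$I_0,I_1,I_2$ are $1,2,-\frac12$. So the unweighted sum is not even an integer.

In Section~\ref{sec:semi} we count semi-invariants, which takes care of the
special subgroups of all four series. There remain the exceptional simple Lie
superalgebras $\fg$. Each has even part
$\mathfrak{sl}_2\oplus\mathrm{Lie}(K)_\C$ and odd part $\C^2\otimes U$, for a
compact group $K$ and a $K$-module $U$. We also attach to it a Lie algebra $\fk$
and a compact group $H$ of automorphisms of $\fk$:
$$\begin{array}{c|c|c|c|c}
\fg&K&\dim U&\fk&H\\ \hline
D(2|1;\alpha)&SO(4)&4&\C&\{\pm1\}\\
G(3)&G_2&7&\mathfrak{sl}_2&\mathrm{Aut}(\mathfrak{su}_2)\\
F(4)&Spin(7)&8&\mathfrak{sl}_3&\mathrm{Aut}(\mathfrak{su}_3)
\end{array}$$
In the first and third cases $H$ has two components, and $\sgn$ denotes the
non-trivial character of the component group. For a finite dimensional
$\fg$-module $N$ let
$$I(N)=\frac12\oint_{|y|=1+\epsilon}\int_K\sch N\,
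\frac{(1-y^2)(1-y^{-2})}{\det_U(1-yg)\det_U(1-y^{-1}g)}\,dg.$$

\begin{thm}\label{thm:exc}
For each exceptional $\fg$ and each partition $\lambda$,
$$\dim(S_\lambda\fg)^\fg=I(S_\lambda\fg)+\dim(S_\lambda\fk)^H
+\tfrac12\dim(S_\lambda\fk\otimes\sgn)^H,$$
where the last term is omitted for $G(3)$.
\end{thm}
The last two terms are ordinary Molien--Weyl integrals over $H$.

Some restriction on the modules is necessary in all of this. For $GL(1|1)$ the
module $V\otimes V^*$ has one invariant and the direct sum of its composition
factors has two, so no formula in terms of characters holds for all modules. We
make no claim about subquotients of tensor modules which are not direct
summands, such as the adjoint module of $\mathfrak{psl}(n|n)$.

\section{Hook Schur Functions and Schur $Q$-Functions}
Let $X=\{x_1,\ldots,x_k\}$ and $Y=\{y_1,\ldots,y_\ell\}$, with $k-\ell=\delta$.
If $V$ has dimension $(k|\ell)$, then by \cite{BR,S1} the $GL(V)$-module
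$S_\lambda V$ is non-zero precisely when $\lambda$ lies in the hook
$H(k,\ell)=\{\lambda:\lambda_{k+1}\le\ell\}$. The non-zero ones are simple and
pairwise non-isomorphic, and $\sch S_\lambda V=s_\lambda(X/Y)=HS_\lambda(X;-Y)$,
where $HS_\lambda$ is the hook Schur function.

Given $\lambda$, let $a_1>\cdots>a_p$ be the non-negative numbers among the
$\lambda_i-i+\delta$, $i\ge1$, let $b_1>\cdots>b_q$ be those among the
$\lambda_j'-j-\delta$, $j\ge1$, and let $|b|=\sum b_j$. These shifted Frobenius
coordinates determine $\lambda$, and depend on $k$ and $\ell$ only through
$\delta$. We have $p-q=\delta$, the first $p$ parts of $\lambda$ are at least
$q$, and the others are at most $q$. Thus $\lambda\in H(k,\ell)$ if and only if
$q\le\ell$. We call $\lambda$ \emph{typical} if $q=\ell$.

Write $\Van(X)=\prod_{i<j}(x_i-x_j)$. The next theorem is the main formula
of~\cite{MV}, with $Y$ replaced by $-Y$ and the columns reordered.

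\begin{thm}[Moens and Van der Jeugt]\label{thm:mv}
For $\lambda\in H(k,\ell)$ let
$$D_\lambda(X;Y)=\det\begin{pmatrix}
(x_i^{a_s})_{k\times p}&\bigl((x_i-y_j)^{-1}\bigr)_{k\times\ell}\\[3pt]
0&(y_j^{b_t})_{q\times\ell}\end{pmatrix}.$$
Then
$$\frac{\Van(X)\Van(Y)}{\prod_{i,j}(x_i-y_j)}\,s_\lambda(X/Y)=
(-1)^{\binom\ell2+(\ell+1)q+|b|}D_\lambda(X;Y).$$
\end{thm}
We call the $(x_i-y_j)^{-1}$ the \emph{Cauchy entries}. Each non-zero term in
the expansion of $D_\lambda$ contains exactly $\ell-q$ of them.

The following description of invariants goes back to Sergeev~\cite{S2}. We
recall how it follows from the first fundamental theorem. A partition is
\emph{even} if all its parts are.

\begin{thm}\label{thm:fft}
Let $G$ be orthosymplectic or periplectic, and let $S_\lambda V\ne0$. Then
$(S_\lambda V)^G$ is one dimensional if $\lambda$ is even, respectively if
$a_i=b_i+1$ for all $i$, and is zero otherwise. The invariant is even in the
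first case and has parity $|\lambda|/2=q+|b|$ in the second.
\end{thm}
\begin{proof}
$G$ is the stabilizer of an even, respectively odd, element $\theta\in S^2V$.
By~\cite{DLZ} the invariant tensors are spanned by the permutations of the
$\theta^{\otimes d}$. So as an $S_{2d}$-module $(V^{\otimes2d})^G$ is a quotient
of the module with characteristic $h_d[h_2]$, respectively $e_d[h_2]$. These
plethysms are the multiplicity free sums of the $s_\lambda$ of the stated
shapes, see~\cite[I.5, I.8]{M}. This gives the upper bound and the parity.

Conversely, $g\mapsto g\theta$ is a submersion from $GL(V)$ to $S^2V$,
respectively $\Pi S^2V$. Hence no non-zero $GL(V)$-module of polynomial
functions on this space vanishes at $\theta$. For each $\lambda$ of the stated
shape $S_\lambda V^*$ is such a module, and evaluation at $\theta$ is a non-zero
$G$-invariant functional on it.
\end{proof}

For a strict partition $\lambda$, with $l(\lambda)$ parts, let $Q_\lambda$ be
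Schur's $Q$-function. We need two theorems about these. The first is
from~\cite{S1}.

\begin{thm}[Sergeev]\label{thm:serg}
The tensor powers of the defining module of $Q(n)$ are completely reducible. Up
to parity, their simple summands are the highest weight modules $L_\lambda$ with
$\lambda$ strict and $l(\lambda)\le n$. The character of $L_\lambda$ is
$2^{-\lfloor l(\lambda)/2\rfloor}Q_\lambda(X)$, and its endomorphism
superalgebra has dimension $1$ or $2$ according as $l(\lambda)$ is even or odd.
\end{thm}

The second is the vertex operator construction of~\cite{J}, combined with the
Cauchy identity for $Q$-functions, see \cite[III.8]{M}. Let
$R(X)=\prod_{i<j}(x_i-x_j)/(x_i+x_j)$.

\begin{thm}[Jing]\label{thm:jing}
There are operators $\phi_a$, $a\in\Z$, on the vector space with basis
$\{Q_\lambda\}$ such that $\phi_a\phi_b+\phi_b\phi_a=2(-1)^a\delta_{a+b,0}$,
$\phi_01=1$, $\phi_a1=0$ for $a<0$, and
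$\phi_{\lambda_1}\cdots\phi_{\lambda_{l(\lambda)}}1=Q_\lambda$. For
$|x_1|>\cdots>|x_n|$ they satisfy
$$\sum_{\alpha\in\Z^n}x^\alpha\phi_{\alpha_1}\cdots\phi_{\alpha_n}1
=R(X)\sum_\lambda2^{-l(\lambda)}Q_\lambda(X)\,Q_\lambda.$$
\end{thm}

\section{The General Linear and Periplectic Integrals}
In these two cases only typical partitions contribute. For later use we allow a
twist by a one dimensional character $\psi$. For $GL$ it is the Berezinian
$\prod x_i/\prod y_j$, and for $P(n)$ it is $x_1\cdots x_n$. We define
$I_n(M\otimes\psi^{-c})$ by multiplying the integrand by $\psi^{-c}$, and
\emph{when $c<0$ we replace the radius $1+\epsilon$ by $1-\epsilon$.}

The case $c=0$ of the first lemma is Berele's orthogonality lemma~\cite{B3}.
Orthogonality relations of this kind for super-Jack polynomials are due to Atai,
Halln\"as and Langmann~\cite{AHL}.

\begin{lem}\label{lem:gl}
For $GL(k|n)$, the integral $I_n(S_\mu V\otimes S_\nu V^*\otimes\psi^{-c})$
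equals $(-1)^{cn}$ if $\mu$ and $\nu$ are typical with $a_i(\mu)=a_i(\nu)+c$ and
$b_j(\mu)=b_j(\nu)-c$ for all $i,j$. Otherwise it is zero.
\end{lem}
\begin{proof}
We may assume $\mu,\nu\in H(k,n)$ and, inverting all variables if necessary,
$c\ge0$. By Theorem~\ref{thm:mv} the integrand is
$\pm\psi^{-c}D_\mu(X;Y)D_\nu(X^{-1};Y^{-1})$. Expand both determinants. If a
term has a Cauchy entry $(x_i-y_j)^{-1}$ from the first, then it is holomorphic
in $|x_i|\ge1+\epsilon$ and vanishes at $x_i=\infty$. If it has a Cauchy entry
$(x_i^{-1}-y_j^{-1})^{-1}$ from the second, then it is holomorphic in
$|y_j|\le1$ and vanishes at $y_j=0$. Either way its integral is zero. If both
partitions are typical, the sign is $(-1)^{|b(\mu)|+|b(\nu)|}$, each determinant
is a product of two alternants, and the result follows from the orthogonality of
monomials.
\end{proof}

\begin{lem}\label{lem:p}
For $P(n)$, the integral $I_n(S_\lambda V\otimes\psi^{-c})$ equals
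$(-1)^{n+|b|}$ if $q=n$ and $a_i=b_i+1+c$ for all $i$. Otherwise it is zero.
\end{lem}
\begin{proof}
We may assume $q\le n$. Since
$$\prod_{i,j}(x_i-x_j^{-1})=(-1)^{\binom n2+n}\psi^{-1}
\prod_{i\le j}(1-x_ix_j)\prod_{i<j}(1-x_i^{-1}x_j^{-1}),$$
the integrand is $(-1)^{n+(n+1)q+|b|}\psi^{-c-1}D_\lambda(X;X^{-1})$. Absorb
$\psi^{-1}$ by dividing column $p+j$ by $x_j$. The entries of this column become
$(x_ix_j-1)^{-1}$ and $x_j^{-b_t-1}$.

Consider a term containing the entry in row $i\le n$ and column $p+j$. The
variable $x_i$ occurs only in row $i$ and column $p+i$. So if $c\ge0$ the term,
with its factor $\psi^{-c}$, is holomorphic in $|x_i|\ge1+\epsilon$ and vanishes
at infinity. Likewise $x_j$ occurs only in column $p+j$ and row $j$, so if $c<0$
the term is holomorphic in $|x_j|\le1-\epsilon$ and vanishes at $0$. Hence the
integral is zero for $q<n$. For $q=n$ the integrand is
$(-1)^{n+|b|}\det(x_i^{a_s-c})\det(x_j^{-b_t-1})$.
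\end{proof}

\section{The Orthosymplectic Integral}
Here the atypical partitions do contribute, and we evaluate the integrals for
all $n$ at once. The Berezinian restricts to the character $\det g$ of the even
part of the supergroup. The main result of this section is the following.

\begin{lem}\label{lem:osp}
Let $z=w-w^2/4$. Then $\sum_nI_n(S_\lambda V)w^n$ equals $z^{\lceil q/2\rceil}$
if $\lambda$ is even, and is zero otherwise. The series
$\sum_nI_n(S_\lambda V\otimes\Ber)w^n$ equals $(1-w/2)z^{q/2}$ if $q$ is even,
$\lambda_1,\ldots,\lambda_p$ are odd and all other parts are even, and is zero
otherwise.
\end{lem}

We integrate $D_\lambda$ two columns at a time, as in de~Bruijn~\cite{dB}, and
keep track of the result in an exterior algebra. Fix $\lambda$ and
$\tau\in\{0,1\}$. Let $\mathcal E$ be the exterior algebra on generators $e_c$,
$c\in\Z$, and $f_{b_1},\ldots,f_{b_q}$. We set $f_b=0$ for all other $b\ge0$,
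and write $e_A=e_{a_1}\cdots e_{a_p}$ and $f_B=f_{b_1}\cdots f_{b_q}$. For every
$k\ge0$ define
$$\Omega(e_{c_1}\cdots e_{c_k})=
\int_{O(k)}\frac{\det(x_i^{c_j})}{\Van(X)}(\det g)^\tau dg,$$
where $X$ is the list of eigenvalues of $g$. If $c_1>\cdots>c_k$, the fraction
is the irreducible rational character of $GL(k)$ of highest weight
$(c_j-k+j)_j$. It is classical that such a module has one $O(k)$-invariant if
its highest weight is even, and none otherwise. So for $c_1>\cdots>c_k$,
\begin{equation}\label{eq:omega}
\Omega(e_{c_1}\cdots e_{c_k})=
\begin{cases}1&\text{if $c_k,\ldots,c_1$ alternate in parity, beginning with
$\tau$,}\\0&\text{otherwise,}\end{cases}
\end{equation}
and $\Omega(1)=1$. Extend $\Omega$ to $\mathcal E$ by
$\Omega(\xi\eta)=\Omega(\xi)\eta$ for $\eta$ a polynomial in the $f_b$. Let
$\partial_c$ be the left derivative with respect to $e_c$.

\begin{lem}\label{lem:ward}
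For all $c\in\Z$ and $\xi\in\mathcal E$,
$\Omega((e_{c+1}-e_{c-1})\xi)=\Omega(\partial_c\xi)$.
\end{lem}
\begin{proof}
We may take $\xi=\xi'\eta\xi''$, where $\xi'$, $\eta$ and $\xi''$ are decreasing
monomials in the $e_a$ with $a>c+1$, $|a-c|\le1$ and $a<c-1$, respectively.
Write $[\eta]$ for $\Omega(\xi'\eta\xi'')$, and abbreviate $e_{c+1},e_c,e_{c-1}$
to $+,0,-$. From (\ref{eq:omega}),
$$[+]=[-]=[{+}0{-}],\qquad[{+}{-}]=0,\qquad[{+}0]+[0{-}]=[1].$$
The last holds because exactly one of the two pairs has its smaller index of the
parity required after $\xi''$, and inserting a pair does not alter the condition
on $\xi'$. After cancelling $(-1)^{\deg\xi'}$, the assertion for each of the
eight choices of $\eta$ is one of these equalities or $0=0$.
\end{proof}

Now define two elements and an even derivation of $\mathcal E$ by
$$F=\sum_{b\ge0}f_bf_{b+1},\qquad L=\sum_{b\ge0}(e_{-b}-e_{-b-2})f_b,\qquad
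\partial=\sum_{b\ge0}f_b\partial_{-b-1}.$$
The sums are finite, and all three are nilpotent.

\begin{lem}\label{lem:gauss}
For $\xi\in\mathcal E$ and a scalar $s$,
$\Omega(\exp(sL)\xi)=\Omega(\exp(-s\partial)\xi)\exp(-s^2F)$.
\end{lem}
\begin{proof}
Lemma~\ref{lem:ward} with $c=-b-1$ gives $\Omega((L+\partial)\Psi)=0$ for all
$\Psi\in\mathcal E$. Also $\partial F=0$ and
$\partial L=\sum_{b\ge1}f_{b-1}f_b-\sum_{b\ge0}f_{b+1}f_b=2F$. Therefore, for
fixed $\eta$, the element $\Psi(s)=\exp(s^2F+sL)\cdot\exp(s\partial)\eta$
satisfies $\Psi'=(L+\partial)\Psi$. So $\Omega(\Psi(s))=\Omega(\eta)$ for all
$s$. Now take $\eta=\exp(-s\partial)\xi$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:osp}]
Let $2n\ge q$ and $Y=(y_1,y_1^{-1},\ldots,y_n,y_n^{-1})$. The denominator of the
density is the product of the $x-y$ with $x\in X$ and $y\in Y$, and the
numerator is $(-1)^n\Van(Y)\prod_j(y_j-y_j^{-1})$. By Theorem~\ref{thm:mv}, the
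integrand of $I_n(S_\lambda V\otimes\Ber^\tau)$ is
$$(-1)^{q+|b|}\,\frac{D_\lambda(X;Y)}{\Van(X)}\,(\det g)^\tau
\prod_j(y_j-y_j^{-1}).$$
Let $e_c$ stand for the column $(x_1^c,\ldots,x_k^c,0,\ldots,0)$, and $f_{b_t}$
for the unit column in position $k+t$. Since $|x_i|=1<|y|$, the columns of
$D_\lambda$ belonging to $y$ and $y^{-1}$ are the absolutely convergent series
$$v(y)=-\sum_{c\ge0}y^{-c-1}e_c+\sum_{b\ge0}y^bf_b,\qquad
\bar v(y)=\sum_{b\ge0}y^{-b}(e_{-b-1}+f_b).$$
Integration over $y_j$ replaces the product of its two columns by
\begin{align*}
\omega&=\oint(y-y^{-1})v(y)\bar v(y)\\
&=-(e_0+f_1)(e_{-1}+f_0)+\sum_{b\ge1}(f_{b-1}-f_{b+1})(e_{-b-1}+f_b)\\
&=2F+L+(2f_0+e_{-1})e_0.
\end{align*}
The monomial $e_{c_1}\cdots e_{c_k}f_B$ stands for the determinant
$\det(x_i^{c_j})$, and a monomial missing some $f_{b_t}$ stands for a
determinant with a zero row. Hence $I_n(S_\lambda V\otimes\Ber^\tau)$ is
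$(-1)^{q+|b|}$ times the coefficient of $f_B$ in $\Omega(e_A\omega^n)/2^nn!$.
This remains true for $2n<q$, when both are zero.

Put $s=w/2$, so that $z=2s-s^2$. The series we want is $(-1)^{q+|b|}$ times the
coefficient of $f_B$ in $\Omega(e_A\exp(s\omega))$. We have
$$\exp(s\omega)=\exp(2sF)\exp(sL)\bigl(1+s(2f_0+e_{-1})e_0\bigr).$$
The automorphism $\exp(-s\partial)$ fixes $e_A$, $e_0$ and the $f_b$, and sends
$e_{-1}$ to $e_{-1}-sf_0$. So Lemma~\ref{lem:gauss} gives
\begin{equation}\label{eq:key}
\Omega(e_A\exp(s\omega))=
\bigl(\Omega(e_A)-z\,\Omega(e_Ae_0)f_0-s\,\Omega(e_Ae_0e_{-1})\bigr)\exp(zF).
\end{equation}

It remains to read off the coefficient. Say that $\lambda$ is \emph{paired} if
$b_{2j-1}=b_{2j}+1$ whenever $2j\le q$. This means that $\lambda$ has no odd
part less than $q$. The coefficient of $f_B$ in $\exp(zF)$ is $(-z)^{q/2}$ if
$q$ is even and $\lambda$ is paired. In $-zf_0\exp(zF)$ it is $(-z)^{(q+1)/2}$
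if $q$ is odd, $\lambda$ is paired and $b_q=0$. In all other cases these
coefficients vanish. In both non-zero cases $q+|b|\equiv\lceil q/2\rceil$ modulo
$2$, so the signs cancel and leave $z^{\lceil q/2\rceil}$. Note also that
$a_i-p+i=\lambda_i-q$.

Let $\tau=0$. By (\ref{eq:omega}), $\Omega(e_Ae_0e_{-1})=0$. If $q$ is even, the
relevant factor in (\ref{eq:key}) is $\Omega(e_A)$, and if $q$ is odd it is
$\Omega(e_Ae_0)$. In either case it is $1$ when $\lambda_1,\ldots,\lambda_p$ are
even and $0$ otherwise. The remaining parts are at most $q$, and $b_q=0$ says
that none of them equals $q$. So in either case the conditions on the $b_j$ say
that the remaining parts are even. This proves the first assertion.

Let $\tau=1$. Then $\Omega(e_Ae_0)=0$ and $\Omega(e_Ae_0e_{-1})=\Omega(e_A)$, so
(\ref{eq:key}) equals $(1-s)\Omega(e_A)\exp(zF)$. For even $q$, the factor
$\Omega(e_A)$ is $1$ when $\lambda_1,\ldots,\lambda_p$ are odd and $0$
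otherwise. This proves the second assertion.
\end{proof}

\section{The Queer Integral}
We write $I_n[f]$ for the queer integral with a function $f$ in place of
$\chi_M$.

\begin{lem}\label{lem:q}
For strict partitions $\lambda$ and $\mu$,
$$\sum_nI_n[Q_\lambda(X)Q_\mu(X^{-1})]\,w^n=
\delta_{\lambda,\mu}\,(2\sin w)^{l(\lambda)}
\left(\cos\tfrac w2+\sin\tfrac w2\right).$$
\end{lem}
\begin{proof}
The density is $(-1)^{\binom n2}R(X)^2$. The substitution
$x_i\mapsto x_{n+1-i}^{-1}$ preserves both $R(X)$ and the region
$|x_1|>\cdots>|x_n|$. Let $C_\lambda(\alpha)$ be the coefficient of $Q_\lambda$
in $\phi_{\alpha_1}\cdots\phi_{\alpha_n}1$, and let $\alpha^*$ be the word
$\alpha$ reversed. Using Theorem~\ref{thm:jing} once as it stands and once after
the substitution, we get
\begin{equation}\label{eq:words}
I_n[Q_\lambda(X)Q_\mu(X^{-1})]=\frac{2^{l(\lambda)+l(\mu)}}{2^nn!}
\sum_{\alpha\in\Z^n}(-1)^{\binom n2}C_\lambda(\alpha)C_\mu(\alpha^*).
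\end{equation}

For $a\ge0$, call the subword of $\alpha$ formed by the letters $\pm a$ its
$a$-block, and let $n_a$ be its length. Operators from different blocks
anticommute. For $a>0$ we have $\phi_{\pm a}^2=0$ and $\phi_{-a}1=0$. So if
$\alpha$ contributes to (\ref{eq:words}), then each non-empty $a$-block with
$a>0$ has the form $a,-a,a,\ldots,-a,a$. If $n_a=2r_a+1$, the product of its
operators is $(2(-1)^a)^{r_a}\phi_a$. The $0$-block fixes $1$. It follows that
$\lambda=\mu$, and that the parts of $\lambda$ are the $a>0$ with $n_a>0$.

Now sort $\alpha$ and $\alpha^*$ into blocks in decreasing order of $a$. Each
pair of letters from different blocks is transposed in exactly one of the two
words, so the two signs have product $(-1)^{\binom n2-\sum\binom{n_a}2}$. The
summand in (\ref{eq:words}) is therefore
$(-1)^{\binom{n_0}2}\prod_{a\in\lambda}(-4)^{r_a}$. There are $n!/\prod n_a!$
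words with given block lengths. Hence the generating function is
$$4^{l(\lambda)}\sum_{j\ge0}(-1)^{\binom j2}\frac{(w/2)^j}{j!}\cdot
\Biggl(\sum_{r\ge0}(-4)^r\frac{(w/2)^{2r+1}}{(2r+1)!}\Biggr)^{l(\lambda)}.$$
The first sum is $\cos\frac w2+\sin\frac w2$ and the second is $\frac12\sin w$.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}
In the first three series the adjoint modules are $V\otimes V^*$, $\Lambda^2V$
and $\Pi\Lambda^2V$. So a tensor module is a direct sum of modules
$S_\mu V\otimes S_\nu V^*$ and their parity shifts, with multiplicities
independent of $n$. For $OSp$ and $P$ the modules $S_\lambda V$ suffice, since
$V^*$ is $V$ or $\Pi V$. Both sides of (\ref{eq:main}) are additive in $M$ and
change sign under $\Pi$.

For $GL$, $m_n(S_\mu V\otimes S_\nu V^*)$ is $1$ if $\mu=\nu$ and $n\ge q$, and
is $0$ otherwise. So (\ref{eq:main}) is Lemma~\ref{lem:gl} with $c=0$. For $P$,
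Theorem~\ref{thm:fft} says that $m_n(S_\lambda V)$ is $(-1)^{q+|b|}$ if all
$a_i=b_i+1$ and $n\ge q$, and is $0$ otherwise. So (\ref{eq:main}) is
Lemma~\ref{lem:p} with $c=0$. For $OSp$ the same theorem says that
$m_n(S_\lambda V)$ is $1$ if $\lambda$ is even and $n\ge\lceil q/2\rceil$, and
is $0$ otherwise. So (\ref{eq:main}) is Lemma~\ref{lem:osp}.

For $Q$, regard $M_n$ as a $Q(n)\times Q(n)$-module. The first factor acts on
$V$, the second acts on $V^*$, and they act on $\fg$ by left and right
multiplication, so that $V\otimes V^*\cong\fg\oplus\Pi\fg$. By
Theorem~\ref{thm:serg}, $M_n\oplus\Pi M_n$ is a direct sum of modules
$L_\lambda\otimes L_\mu^*$, up to parity. Thus the character of $M_n$ is a
finite sum $\sum g_{\lambda\mu}Q_\lambda(X)Q_\mu(Y^{-1})$. Setting
$x_n=y_n^{-1}=0$ gives the character of $M_{n-1}$, so the $g_{\lambda\mu}$ can
be taken independent of $n$. Theorem~\ref{thm:serg} also gives
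$$m_n(M)=\sum_{l(\lambda)\le n}2^{l(\lambda)}g_{\lambda\lambda},$$
as one checks on each $L_\lambda\otimes L_\mu^*$. Now (\ref{eq:main}) follows
from Lemma~\ref{lem:q}.

To get (\ref{eq:inv}), express $w$ in terms of $z$ and divide by $\kappa(1-z)$,
noting that $\kappa=\sqrt{1+z}$ in the queer case. Finally, if $G_j$ exists,
there is an $M$ with $m_j(M)\ne0$ and $m_n(M)=0$ for $n<j$. In the first three
series such modules appear above. For $Q$ take $S_\lambda V\otimes S_\lambda V^*$
with $\lambda=(j^j)$. By (\ref{eq:main}), $I_j(M)\ne0$ and $I_n(M)=0$ for $n<j$.
So these $I_j$ are linearly independent, and the $c_{nj}$ are unique.\qed

\medskip
For $GL$ and $OSp$ the formula depends only on the supercharacter of $M_n$, and
it passes to direct summands.

\begin{cor}
Let $G_n$ be general linear or orthosymplectic, and let $N$ be any direct
summand of $V^{\otimes r}\otimes V^{*\otimes s}$. Then
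$\dim N^{G_n}=\sum_jc_{nj}I_j(N)$, where $I_j(N)$ is computed from the
restriction of $\sch N$ to $G_j$.
\end{cor}
\begin{proof}
The restriction of $V_n$ to $G_j$ is $V_j$ plus a trivial module of
superdimension zero. So the assertion holds for $S_\mu V\otimes S_\nu V^*$. For
$OSp$ we may take $s=0$. By the first fundamental theorem, each endomorphism of
$S_\mu V\otimes S_\nu V^*$ is a scalar plus a sum of maps factoring through
tensor powers of lower degree. Hence, counting multiplicity, at most one of its
indecomposable summands fails to occur in lower degree. The corollary follows by
additivity and induction on $r+s$.
\end{proof}

\section{Semi-invariants}\label{sec:semi}
The invariants of $SL(k|n)$, $SOSp(k|2n)$ and $SP(n)$ are the sums of the spaces
of semi-invariants of the full supergroups. These were studied algebraically in
\cite{S2,LZ}, and they include the super Pfaffians. The subgroup $SQ(n)$ is the
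kernel of the odd determinant. Here are the integral formulas.

\begin{thm}\label{thm:semi}
Let $M$ be a tensor module.
\begin{enumerate}
\item[(a)] For $GL$ and $P$ and $c\ne0$, a single integral suffices:
$$\sdim(M_n\otimes\psi^{-c})^{G_n}=I_n(M\otimes\psi^{-c}).$$
\item[(b)] For $OSp$,
$$\sdim(M_n\otimes\Ber)^{G_n}=
\sum_{j=0}^n\binom{n+j}j4^{-j}I_{n-j}(M\otimes\Ber).$$
\item[(c)] For $n\ge1$, $\dim M_n^{SQ(n)}=2m_n(M)-m_{n-1}(M)$.
\end{enumerate}
\end{thm}

We need two lemmas. The first says that for projective modules the naive formula
is right on every contour. It is close to the reciprocity law of Gruson and
Serganova~\cite{GS}. We include a proof that covers $P(n)$.

\begin{lem}\label{lem:proj}
Let $G$ be a connected algebraic supergroup whose even part is reductive, with
maximal torus $T$ and Weyl group $W$. Suppose that $0$ is not a weight of
$\fg_1$. Let
$$\Delta=\prod_{\alpha\ \mathrm{even}}(1-e^{-\alpha})
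\prod_{\alpha\ \mathrm{odd}}(1-e^{-\alpha})^{-1},$$
the products being over all roots, and let $\gamma$ be a coset in $T$ of the
compact torus on which $|e^\alpha|\ne1$ for all odd $\alpha$. If $N$ is a finite
dimensional projective $G$-module, then
$\oint_\gamma\sch N\cdot\Delta=|W|\sdim N^G$.
\end{lem}
\begin{proof}
Moving $\gamma$ slightly, we may assume $|e^\alpha|\ne1$ for all roots. Let
$\fh=\mathrm{Lie}\,T$, let $\fn$ be the sum of the root spaces with
$|e^\alpha|<1$, and let $\fb=\fh+\fn$. Write $\Delta=\Delta_1\Delta_2$, where
$\Delta_1$ collects the roots of $\fn$. We compute
$\sum(-1)^i\sdim H^i(\fg,\fh;N)$ from two Hochschild--Serre spectral sequences.

The one for $\fg_0$ has
$E_2^{ij}=H^i(\fg,\fg_0;N)\otimes H^j(\fg_0,\fh;\C)$. The first factor is
$\mathrm{Ext}^i_G(\C,N)$. It vanishes for $i>0$, since projective modules are
injective~\cite{BKN}. The second is the cohomology of the flag manifold. So the
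Euler characteristic is $|W|\sdim N^G$.

The one for $\fb$ has
$E_1^{ij}=H^j(\fn,\Lambda^i(\fg/\fb)^*\otimes N)^\fh$. Now $N$ is a summand of a
finite dimensional module coinduced from $\fg_0$. By the PBW theorem, the
restriction of such a module to $\fn$ has a finite filtration by modules
coinduced from $\fn_0$. So by Shapiro's lemma $H^*(\fn,N)$ is finite
dimensional. Its Euler supercharacter is $\sch N\cdot\Delta_1$, which is
therefore a Laurent polynomial. Filter $\Lambda^i(\fg/\fb)^*$ by one dimensional
$\fb$-modules. Their weights tend to infinity with $i$, so $E_1$ is finite
dimensional, and its Euler characteristic is the constant term of
$$(\sch N\cdot\Delta_1)\sum_i(-1)^i\sch\Lambda^i(\fg/\fb)^*.$$
The sum converges to $\Delta_2$ on $\gamma$, so this constant term is
$\oint_\gamma\sch N\cdot\Delta$.
\end{proof}

If $\lambda$ is typical, then $S_\lambda V$ is a projective
$GL(V)$-module~\cite{K}. The same PBW filtration shows that it stays projective
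over any subgroup with reductive even part, so the lemma applies to it for
$P(n)$ and $SOSp(k|2n)$. The second lemma disposes of the other partitions.

\begin{lem}\label{lem:atyp}
Let $G$ be $P(n)$ or $OSp(k|2n)$, and let $\sigma$ be $\psi^c$ with $c\ne0$,
respectively $\Ber$. If $\lambda$ is not typical, then
$(S_\lambda V\otimes\sigma)^G=0$.
\end{lem}
\begin{proof}
We may assume $S_\lambda V\ne0$, and then $k,n\ge1$. Write $E=V^*$ as an
orthogonal sum $E'\oplus E''$, where $E''$ has dimension $(1|1)$, respectively
$(1|0)$. Since $\lambda$ is not typical, $S_\lambda E'\ne0$. Every map
$E'\to E''$ extends to an element of $\fg$, so $\mathfrak{gl}(E)$ is the sum of
$\fg$ and the stabilizer of $E'$. As $S_\lambda E$ is a simple
$\mathfrak{gl}(E)$-module, the PBW theorem gives
$S_\lambda E=U(\fg)S_\lambda E'$. A non-zero semi-invariant functional on
$S_\lambda E$ must therefore be non-zero on $S_\lambda E'$. But the isometry
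group of $E''$ acts trivially on $S_\lambda E'$, while $\sigma$ is non-trivial
on this group.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:semi}]
(a) For $P(n)$ and $M=S_\lambda V$, use Lemma~\ref{lem:proj} if $\lambda$ is
typical, and Lemmas~\ref{lem:p} and~\ref{lem:atyp} if it is not.

For $GL$ we may take $c>0$ and $M=S_\mu V\otimes S_\nu V^*\ne0$. A simple module
is determined by its supercharacter, so the left side is $\pm1$ if
$s_\mu(X/Y)=\pm\psi^cs_\nu(X/Y)$, and is $0$ otherwise. If $\nu$ is not typical,
then $\psi^cs_\nu$ has a pole along $y_n=0$. If $\mu$ is not typical, then
$s_\mu$ does not vanish along $x_k=0$. In both cases the equation fails. If both
are typical, Theorem~\ref{thm:mv} turns it into the condition of
Lemma~\ref{lem:gl}, with sign $(-1)^{cn}$.

(b) Let $M=S_\lambda V$ and $d_n=\sdim(M_n\otimes\Ber)^{G_n}$. By
Lemma~\ref{lem:atyp}, $d_n=0$ unless $2n=q$. Suppose $2n=q$. If $k\ge1$, then
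Lemma~\ref{lem:proj} for $SOSp(k|2n)$, with Weyl's integration formula for
$SO(k)$, gives $m_n(M)+d_n=I_n(M)+I_n(M\otimes\Ber)$. Here $m_n(M)=I_n(M)$ by
Theorem~\ref{thm:fft} and Lemma~\ref{lem:osp}. So $d_n=I_n(M\otimes\Ber)$. If
$k=0$ the same equality is Weyl's formula for $Sp(2n)$. Lemma~\ref{lem:osp} now
says that
$$\sum_nI_n(M\otimes\Ber)w^n=(1-w/2)\sum_nd_nz^n.$$
We have $1-w/2=\sqrt{1-z}$, and by Lagrange inversion the coefficient of $z^n$
in $w^{n-j}/\sqrt{1-z}$ is $\binom{n+j}j4^{-j}$.

(c) The algebra $\mathfrak{sq}(n)$ contains $\fg_0$ and all root spaces. Let $C$
be the highest weight space of $L_\lambda$. The Verma module generated by $C$ is
the same for $\mathfrak{sq}(n)$ as for $\fg$, and $L_\lambda$ is its quotient by
the span of the weight vectors that cannot be raised to a non-zero vector of
$C$. Hence $\Hom_{\mathfrak{sq}(n)}(L_\mu,L_\lambda)$ is zero for
$\mu\ne\lambda$, and for $\mu=\lambda$ it is the commutant on $C$ of the Cartan
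subalgebra of $\mathfrak{sq}(n)$.

Now $C$ is a simple module for the Clifford algebra of $\sum\lambda_it_i^2$, and
passing to $\mathfrak{sq}(n)$ restricts this form to the hyperplane
$\sum t_i=0$. The rank is unchanged if $l(\lambda)<n$, and drops by one if
$l(\lambda)=n$. So the dimension of the commutant is unchanged in the first case
and doubles in the second. Part (c) follows from the formula for $m_n(M)$ in
Section~\ref{sec:proof}.
\end{proof}

\section{The Exceptional Superalgebras}
In this section we prove Theorem~\ref{thm:exc}. Let $\mathcal T$ be the category
of direct summands of finite sums of tensor powers of $\fg$. The center of
$SL_2$ acts on these by parity, so all invariants and homomorphisms are even. We
sort the objects of $\mathcal T$ with the Duflo--Serganova functor, as Comes and
Heidersdorf~\cite{CH} did for the tensor powers of the defining module of $OSp$.

Let $x$ be a root vector for an isotropic odd root $\beta$, and write
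$\overline N=\ker x/\mathrm{im}\,x$ for a module $N$. We use the following facts
from~\cite{GHSS}. The functor $N\mapsto\overline N$ is symmetric monoidal. The
non-zero odd elements of square zero are all conjugate to $x$, and a finite
dimensional module with $\overline N=0$ is projective \cite[\S10]{GHSS}.
Finally, $\overline\fg\cong\fk$, and $\fk$ can be realized as a subalgebra of
$\fg_0$ that commutes with $x$ and maps isomorphically onto $\overline\fg$. For
$D(2|1;\alpha)$ it is a line in the Cartan subalgebra $\fh$. In the other two
cases it is generated by the even root spaces orthogonal to $\beta$.

\begin{lem}\label{lem:full}
The functor $N\mapsto\overline N$ is a full functor from $\mathcal T$ to
$H$-modules. If $N\in\mathcal T$ is indecomposable and $\overline N\ne0$, then
$\overline N$ is simple and determines $N$ up to isomorphism.
\end{lem}
\begin{proof}
Using the invariant bilinear form, we may regard maps between tensor powers of
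$\fg$ as invariant multilinear forms. The functor sends such a form to its
restriction to $\fk$. The Weyl group of $\fg_0$ contains $-1$, and a lift of
this element normalizes $\fk$ and acts as $-1$ on $\fh\cap\fk$. Together with
the inner automorphisms of $\fk$ it generates a group containing $H$. So the
restrictions are $H$-invariant.

Conversely, $H$ is the stabilizer of the bracket in the orthogonal group of the
compact form of $\fk$. By Schrijver's theorem \cite[Corollary~1.2]{Sch}, the
invariant tensors of such a stabilizer are spanned by those obtained from the
bracket and the inner product by tensor products, permutations and
contractions. All of these lift to $\fg$. This proves fullness for tensor
powers, and hence for their summands.

If $N$ is indecomposable, then $\mathrm{End}_H(\overline N)$ is a quotient of a
local algebra, so $\overline N$ is simple or zero. If $N'$ is also
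indecomposable and $\overline N\cong\overline{N'}\ne0$, lift an isomorphism and
its inverse. The composites of the lifts are not nilpotent, so they are
automorphisms.
\end{proof}

Let $d(N)=\dim N^\fg-I(N)$. This is additive in $N$, so Theorem~\ref{thm:exc},
and its analogue for every object of $\mathcal T$, follows from the next lemma.

\begin{lem}
Let $N\in\mathcal T$ be indecomposable. Then $d(N)=1$ if $\overline N$ is
trivial, $d(N)=\frac12$ if $\overline N=\sgn$, and $d(N)=0$ otherwise.
\end{lem}
\begin{proof}
By Weyl's formula for $K$, we have $I(N)=|W|^{-1}\oint\sch N\cdot\Delta$ in the
notation of Lemma~\ref{lem:proj}. If $\overline N=0$, then $N$ is projective and
that lemma gives $d(N)=0$.

Suppose next that the identity component of $H$ acts non-trivially on
$\overline N$. The Casimir operator is built from the bracket and the form, so
the functor takes it to the Casimir operator of the simple Lie algebra $\fk$.
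Hence its unique eigenvalue $c$ on $N$ is non-zero, and $N^\fg=0$. Choose
positive roots so that the odd ones have positive degree in $y$. Let $\rho$ be
the Weyl vector, and let
$$J=e^\rho\prod_{\alpha>0\ \mathrm{even}}(1-e^{-\alpha})
\prod_{\alpha>0\ \mathrm{odd}}(1-e^{-\alpha})^{-1}.$$
Then $\Delta=\pm J^2$, and the expansion of $J$ in the $e^{-\alpha}$ converges
on the contour. Writing $\sch N$ as a sum of supercharacters of Verma modules,
we see that every exponent $\mu$ in $J\sch N$ has $(\mu,\mu)=(\rho,\rho)+c$. The
same argument for the trivial module shows that every exponent in $J$ has
$(\mu,\mu)=(\rho,\rho)$. So $J^2\sch N$ has no constant term, and $I(N)=0$.

For the two remaining cases, observe that the density in $I$ is
\begin{equation}\label{eq:lead}
(-1)^{u+1}y^{2-u}\bigl(1+O(y^{-1})\bigr),\qquad u=\dim U.
\end{equation}
If $\overline N$ is trivial, then $N=\C$ by Lemma~\ref{lem:full}. Since $u\ge4$
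we get $I(N)=0$ and $d(N)=1$.

Finally, let $\overline N=\sgn$. Put $r=1$ for $D(2|1;\alpha)$ and $r=3$ for
$F(4)$, so that $2r=u-2$. The vectors in $S^r\fk$ fixed by the identity
component of $H$ form a single copy of $\sgn$; for $\mathfrak{sl}_3$ it is
spanned by the trace of the cube. By Lemma~\ref{lem:full} and the cases already
treated, $d(N)=d(S^r\fg)$. An invariant polynomial on $\fg$ is determined by its
restriction to $\fh$, see~\cite{S3}. Since $-1\in W$ and $r$ is odd,
$(S^r\fg)^\fg=0$. On the other hand $\sch S^r\fg=y^{2r}(1+O(y^{-1}))$, so
(\ref{eq:lead}) gives $I(S^r\fg)=-\frac12$. Hence $d(N)=\frac12$.
\end{proof}

\section{Computation of Poincar\'e Series}\label{sec:comp}
We return to the four series. For $GL$ and $OSp$ all invariants in
$S_\mu V\otimes S_\nu V^*$ are even, and for $P$ their parity is given by
Theorem~\ref{thm:fft}. So the dimensions can be recovered from the
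superdimensions. In particular, in these three series the invariants in tensor
products of copies of $\fg$ and $\fg^*$ are all even.

Consider the polynomial functions of $r$ even and $s$ odd generic elements of
$\fg$, graded by variables $t_1,\ldots,t_r$ and $u_1,\ldots,u_s$. Each
multihomogeneous component is a tensor module. Let $Z_0$ and $Z_1$ be the lists
of eigenvalues on the even and odd parts of $\fg^*$. Summing over the components
gives the analogue of Berele's formula for the Poincar\'e series.

\begin{cor}
The Poincar\'e series of the $G_n$-invariants of $r$ even and $s$ odd generic
elements of $\fg$ is $\sum_{j\le n}c_{nj}P'_j$, where $P_j'$ is the integral
$I_j$ with $\chi_M$ replaced by
$$\frac{\prod_{i}\prod_{\zeta\in Z_0}(1+\zeta u_i)
\prod_i\prod_{\zeta\in Z_1}(1\mp\zeta t_i)}
{\prod_i\prod_{\zeta\in Z_0}(1-\zeta t_i)
\prod_i\prod_{\zeta\in Z_1}(1\pm\zeta u_i)}.$$
Here $Z_0$ and $Z_1$ are those of $G_j$, the lower signs are for $Q$, and the
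upper signs are for the other series. For the concomitants with values in $\fg$,
multiply each integrand by $\chi_\fg$.
\end{cor}

For example, put $\Phi(x)=\prod_{i=1}^r(1+t_ix)/(1-t_ix)$. The invariants of $r$
matrices have Poincar\'e series $\frac12+\frac12\Phi(1)$ for $Q(1)$, and
$$\frac78+\frac{\Phi(1)}4-\frac{\Phi(1)^2}8\oint_{|x|=1-\epsilon}
\Phi(x)\Phi(x^{-1})\left(\frac{1-x}{1+x}\right)^2$$
for $Q(2)$.

For a single even matrix the invariants can be counted directly, and then
Theorem~\ref{thm:main} evaluates all of the integrals. Write
$[t]_n=\prod_{i=1}^n(1-t^i)$. For $Q(n)$ the character of the polynomial ring is
$\sum2^{-l(\lambda)}t^{|\lambda|}Q_\lambda(X)Q_\lambda(X^{-1})$. There is one
invariant for each strict partition with at most $n$ parts, and so
$$\sum_nP'_nw^n=\left(\cos\tfrac w2+\sin\tfrac w2\right)
\prod_{i\ge1}(1+t^i\sin w).$$

For $OSp(2n+\delta|2n)$, the polynomial ring $S(\Lambda^2V)$ is the sum of the
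$S_\lambda V$ with $\lambda'$ even. Let $d=\lfloor\delta/2\rfloor$. By
Theorem~\ref{thm:fft} there is one invariant of degree $2|\mu|$ for each
$\mu\in H(n+d,n)$, namely the one with
$\lambda=(2\mu_1,2\mu_1,2\mu_2,2\mu_2,\ldots)$. Those $\mu$ that first appear at
$n$ consist of an $(n+d)\times n$ rectangle, a partition with at most $n+d$
rows, and a partition with at most $n$ columns. Therefore
$$\sum_nP'_nw^n=\sum_{n\ge\max(0,-d)}
\frac{t^{2n(n+d)}}{[t^2]_{n+d}\,[t^2]_n}\left(w-\frac{w^2}4\right)^n.$$

\end{document}
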